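\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}_q^{*}}
\newcommand{\ET}{\mathbb{E}_T}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\lap}{\lessapprox}

\title[Character sums and correlations of squarefree numbers]{Large values of character sums and correlations of squarefree numbers in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q$ prime, we show that the error terms for squarefree numbers up to $X$ in the classes $a$ and $ra+s$ modulo $q$ are asymptotically uncorrelated when $X^{2/5+\epsilon}\le q\le X^{1-\epsilon}$, uniformly for $q\nmid rs$. Nunes had obtained the exponent $7/9$, for fixed $r$. We also prove the asymptotic formula for the variance when $q\ge X^{3/7+\epsilon}$ and $X/q\to\infty$, improving the exponent $5/11$ of Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers.
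\end{abstract}

\maketitle

\section{Introduction}

Write $e(x)=\exp(2\pi i x)$. A large value estimate bounds the number of characters $\chi$ modulo $q$ for which a sum
$$
\sum_{n\le Y}a_n\chi(n),\qquad |a_n|\le 1,
$$
is much larger than $Y^{1/2}$. Such estimates were proved by Huxley \cite{Hux}, by Heath-Brown \cite{HB} and recently by Chen, Gupta and Li \cite{CGL}, who adapted the method of Guth and Maynard \cite{GM}. Their usual purpose is to count zeros of $L$-functions. Here we combine them with the oscillation of Gauss sums to study squarefree numbers in arithmetic progressions.

For a prime $q\le X$ and $q\nmid a$, put
$$
E(X,q,a):=\sum_{\substack{n\le X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)-\frac{6}{\pi^2}\Big(1-\frac1{q^2}\Big)^{-1}\frac Xq,
\qquad V(X,q):=\sum_{a=1}^{q-1}E(X,q,a)^2 .
$$
The variance is known to satisfy
\begin{equation}\label{var}
V(X,q)\sim \mathfrak c\,(Xq)^{1/2},\qquad \mathfrak c:=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big),
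\end{equation}
as $X/q\to\infty$, provided that $q$ is large enough. Nunes \cite{N1} proved this for $q\ge X^{31/41+\epsilon}$. Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers \cite{GMRR} reached $q\ge X^{5/11+\epsilon}$, and $q\ge X^{1/3+\epsilon}$ under the generalized Lindel\"of hypothesis.

For $\gamma_{r,s}(a)=ra+s$ with $q\nmid rs$, consider the correlation
$$
C[\gamma_{r,s}](X,q):=\sum_{\substack{a\ (\mathrm{mod}\ q)\\ a\ne 0,\ \gamma_{r,s}^{-1}(0)}}E(X,q,a)E(X,q,\gamma_{r,s}(a)).
$$
Using Bourgain's bound \cite{Bou} for short exponential sums, Nunes \cite{N2} proved that, for an absolute $\delta>0$,
\begin{equation}\label{nunes}
C[\gamma_{r,s}](X,q)\ll_{\epsilon,r}q^{1+\epsilon}+(Xq)^{1/2}(\log q)^{-\delta}+X^{5/3+\epsilon}q^{-1}+(X/q)^2 .
\end{equation}
Thus the correlation is $o(V(X,q))$ when $r$ is fixed and $X^{7/9+\epsilon}\le q\le X^{1-\epsilon}$. For smaller $q$ one has the bound $|C[\gamma_{r,s}]|\le V$, which can be combined with \eqref{var} or with Le Boudec's estimate $V\ll X^\epsilon((Xq)^{1/2}+Xq^{-1/2})$ from \cite{LB}, but this detects no cancellation. We prove the following.

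\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\epsilon>0$, and let $q$ be a prime with
\begin{equation}\label{range}
X^{2/5+\epsilon}\le q\le X\exp\big(-(\log X)^{1-\delta}\big).
\end{equation}
Then, uniformly for all integers $r,s$ with $q\nmid rs$,
$$
C[\gamma_{r,s}](X,q)\ll_\epsilon (Xq)^{1/2}(\log q)^{-\delta}.
$$
If moreover $q\le X^{1/2-\epsilon}$, then $(\log q)^{-\delta}$ may be replaced by $q^{-\eta}$ for some $\eta=\eta(\epsilon)>0$.
\end{thm}

Besides widening the range at both ends, this removes the dependence on $r$ in \eqref{nunes} and saves a power below $X^{1/2}$. The method also gives new information on the variance.

\begin{thm}\label{thmvar}
Let $\epsilon>0$, let $q$ be prime and let $X/q\to\infty$. If $q\ge X^{3/7+\epsilon}$, then \eqref{var} holds. If $q\ge X^{2/5+\epsilon}$, then $V(X,q)\ge(\mathfrak c+o(1))(Xq)^{1/2}$.
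\end{thm}

The two theorems together give the independence statement.

\begin{cor}
For $X$ large in terms of $\epsilon$, for primes $q$ in the range \eqref{range} and for $q\nmid rs$, one has
$$
C[\gamma_{r,s}](X,q)\ll_\epsilon(\log q)^{-\delta}\,V(X,q).
$$
\end{cor}

The upper restriction in \eqref{range} cannot be weakened to $X/q\to\infty$.

\begin{prop}\label{fail}
Let $A>0$. If $q$ is a sufficiently large prime and $q\le X\le q(\log q)^A$, then there is an $s$ with $q\nmid s$ and $C[\gamma_{1,s}](X,q)\gg_A(Xq)^{1/2}$.
\end{prop}

For $X^{2/5+\epsilon}\le q\le X^{3/7-\epsilon}$ we do not know the order of magnitude of $V(X,q)$, so the proof of Theorem \ref{main} has to use the shift $s$ in the error terms too. We expand $\mu^2(n)=\sum_{d^2\mid n}\mu(d)$. The small $d$ lead to Bourgain's sums, as in \cite{N2}. For the large $d$ we follow \cite{GMRR} in using Huxley's estimate, the fourth moment of $L$-functions and the Weyl bound. These leave some sets of characters which might contribute too much to the variance. The new point is that such sets contribute little to the correlation. This rests on Lemma \ref{key}, where Heath-Brown's theorem is used, as in \cite{GM}, to control a sum over a set of characters at rationals of small height.

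One expects independence for all $X^\epsilon\le q\le X^{1-\epsilon}$, and we do not prove this. At $q=X^{2/5}$ our estimates cannot handle a hypothetical set of $q^{1/2}$ characters for which $|L(\frac12,\chi)|$ is about $q^{1/8}$ and $|\sum_{d\le q}\mu(d)\chi^2(d)|$ is about $q^{3/4}$.

\section{Notation}

The prime $q$ is assumed large. All characters are modulo $q$, and $\chi_0$ is the principal one. We write $\bar n$ for the inverse of $n$ modulo $q$, and $\chi(m/n)=\chi(m\bar n)$. The variables $d$ and $k$, with or without indices, are always coprime to $q$. We put
$$
N:=(X/q)^{1/2},\qquad\text{so that}\qquad (Xq)^{1/2}=qN .
$$
The condition $X^{2/5+\epsilon}\le q\le X$ implies
\begin{equation}\label{Nrange}
1\le N\le q^{3/4-\epsilon},
\end{equation}
which we assume throughout. Similarly $q\ge X^{3/7+\epsilon}$ implies $N\le q^{2/3-\epsilon}$. Implied constants may depend on $\epsilon$, but never on $r$ or $s$. We write $A\lap B$ if $A\ll_\eta q^\eta B$ for every $\eta>0$. Whenever this symbol is used, all parameters are at most $q^{O(1)}$.

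We give $\ell^2(\Fq)$ the inner product $\langle f,f'\rangle=\sum_b f(b)\overline{f'(b)}$, and write $\hat f(\chi)=\langle f,\chi\rangle$. For a set $S$ of characters, $\Pi_S$ is the orthogonal projection onto the span of $S$, so that
$$
\|\Pi_Sf\|^2=\frac1{q-1}\sum_{\chi\in S}|\hat f(\chi)|^2.
$$
The projection onto the span of all non-principal characters is denoted by $\Pi$. Put
$$
(U_sf)(b):=e(sb/q)f(b),\qquad \B(f,f'):=\sum_{b\in\Fq}f(rb)\overline{f'(b)}\,e(sb/q).
$$
Dilations are unitary and commute with $\Pi_S$. Hence, if $f=\Pi_Sf$ and $q\nmid rs$,
\begin{equation}\label{basic}
|\B(f,f')|,\ |\B(f',f)|\le\|f\|\max_{q\nmid s'}\|\Pi_SU_{s'}f'\| .
\end{equation}
To a finitely supported array $\sigma(d,k)$, with $d\ge1$ and $k\ne0$, we attach the function
$$
[\sigma](b):=\sum_{k\bar d^2\equiv b\ (\mathrm{mod}\ q)}\sigma(d,k)\qquad(b\in\Fq).
$$

Fix a smooth non-increasing function $\varphi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\varphi(x)=\varphi_0(x)-\varphi_0(2x)$. Finally, for $T\ge1$ put
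$$
\ET\,A:=\frac1T\int_\R\Omega(t/T)A(t)\,dt,\qquad \Omega(u):=\int_{-1}^1\Big(\frac{\sin(u+v)}{u+v}\Big)^2dv .
$$
Then $\Omega(u)\asymp(1+|u|)^{-2}$, and $\ET\,x^{it}=0$ when $|\log x|\ge2/T$.

\section{Initial steps}

Trivially $E(X,q,a)\ll N^2$. Replacing $X$ by $\lfloor X\rfloor+\frac12$ therefore changes $C[\gamma_{r,s}]$ and $V$ by $O(N^2)$, and we may assume that $X-\frac12$ is an integer. Let $Z\asymp X^{10}$ be a power of $2$, and define
$$
c(d,k):=\mu(d)\frac{e(kN^2/d^2)-1}{2\pi ik},\qquad F:=\Pi\big[c(d,k)\varphi_0(|k|/Z)\mathbf 1_{d\le\sqrt X}\big].
$$

\begin{lem}\label{fourier}
For $q\nmid rs$ one has
$$
C[\gamma_{r,s}](X,q)=q\B(F,F)+O(Nq^{1-\epsilon}),\qquad V(X,q)=q\|F\|^2+O(Nq^{1-\epsilon}).
$$
\end{lem}

\begin{proof}
Let $\bar E$ be the mean of $E(X,q,a)$ over $a\in\Fq$. The elementary count of squarefree numbers coprime to $q$ gives $\bar E\ll X^{1/2}/q=Nq^{-1/2}$. Put $E^\circ(a)=E(X,q,a)-\bar E$ for $q\nmid a$, and $E^\circ(0)=0$. Since $E^\circ$ has sum zero and $E^\circ\ll N^2$,
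\begin{equation}\label{centre}
C[\gamma_{r,s}]=\sum_{a\ (\mathrm{mod}\ q)}E^\circ(a)E^\circ(ra+s)+O(N^2+N^3q^{-1/2}),\qquad V=\sum_aE^\circ(a)^2+O(N^2).
\end{equation}
These errors are acceptable by \eqref{Nrange}.

With $\psi(x)=\{x\}-\frac12$, the number of squarefree $n\le X$ in the class $a\in\Fq$ is
$$
\sum_{d\le\sqrt X}\mu(d)\Big\{\frac{N^2}{d^2}+\psi\Big(-\frac{a\bar d^2}q\Big)-\psi\Big(\frac{N^2}{d^2}-\frac{a\bar d^2}q\Big)\Big\}.
$$
Both arguments of $\psi$ are at distance at least $1/(2Xq)$ from the integers. At such points
$$
\psi(x)=-\sum_{n\neq0}\varphi_0(|n|/Z)\frac{e(nx)}{2\pi in}+O(Xq/Z).
$$
The frequencies divisible by $q$ contribute a quantity independent of $a\in\Fq$, and so does the constant function removed by $\Pi$. Hence $E(X,q,a)$ differs from $\sum_bF(b)e(-ab/q)$ by a constant plus $O(X^{-7})$. As $F$ has mean zero, the latter sum vanishes at $a=0$ and has mean zero on $\Fq$. Thus
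$$
E^\circ(a)=\sum_{b\in\Fq}F(b)e(-ab/q)+O(X^{-7})
$$
for every $a$. We insert this in \eqref{centre} and use orthogonality.
\end{proof}

Write $F=F_0+F_1$, where $F_0$ is the contribution of
$$
d\le D_0:=Nq^{1/100}.
$$
We shall cut $F_1$ into pieces of the following shape.

\begin{dfn}
Let $K\ge q^{1/50}$ and $T\ge1$, and put $H=KT$ and $D=NK^{1/2}$. A \emph{block} with parameters $K,T$ is a function
$$
\Psi(b)=\frac1H\sum_{\substack{d\le D,\ k\ge1\\ \pm k\bar d^2\equiv b\ (\mathrm{mod}\ q)}}\alpha_d\,\varphi(k/H_1)\,\xi(kN^2/d^2),
$$
where the sign is fixed, $1\le H_1\le H$, $\alpha_d\ll1$, $\xi\ll1$, and
\begin{equation}\label{mellin}
\xi(x)=\int_\R m(t)x^{it}\,dt\qquad\text{with}\qquad m(t)\ll T^{-1/2}(1+|t|/T)^{-2}.
\end{equation}
\end{dfn}

\begin{lem}\label{blocks}
$F_1$ is a sum of $O((\log q)^2)$ functions $\Pi\Psi$, where $\Psi$ is a block with $K,T\le q^{O(1)}$.
\end{lem}

\begin{proof}
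We separate the signs of $k$, and write $\varphi_0(|k|/Z)$ as the sum of $\varphi(|k|/H_1)$ over the powers of two $1\le H_1\le Z$. We split the range of $d$ into intervals $(D_1/2,D_1]$ with $D_1\ge2D_0$. Put
$$
K_1=D_1^2/N^2,\qquad x_0=H_1/K_1,\qquad G(x)=\frac{e(x)-1}{2\pi ix},
$$
and let $\alpha_d=\mu(d)D_1^2/d^2$ for $D_1/2<d\le\min(D_1,\sqrt X)$, and $\alpha_d=0$ otherwise. On such a piece $x=|k|N^2/d^2$ lies in $[x_0/2,8x_0]$, and $c(d,k)=K_1^{-1}\alpha_dG(\pm x)$. We may insert a factor $\varphi_1(x/x_0)$, where $\varphi_1\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,8]$.

If $x_0\le1$, we obtain a block with $K=K_1$, $T=1$ and $\xi(x)=\varphi_1(x/x_0)G(\pm x)$. If $x_0>1$, we write
$$
\frac{\varphi_1(x/x_0)G(\pm x)}{K_1}=\frac{\xi_1(x)e(\pm x)-\xi_1(x)}{H_1},\qquad \xi_1(x)=\pm\frac{x_0\,\varphi_1(x/x_0)}{2\pi ix}.
$$
The first term gives a block with $K=K_1$ and $T=x_0$. The second gives a block with $K=H_1\ge K_1$ and $T=1$.

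It remains to check \eqref{mellin}, where $m(t)=\frac1{2\pi}\int\xi(e^u)e^{-itu}du$. For the blocks with $T=1$, integrate by parts twice. For the oscillating block, the phase $\pm2\pi e^u-tu$ has second derivative of size $T$, so $m(t)\ll T^{-1/2}$. If $|t|/T$ is large, two integrations by parts give $m(t)\ll|t|^{-2}$.
\end{proof}

\section{Useful lemmata}

We first collect the results that we quote. Let $A(\chi,t)=\sum_{n\le Y}a_n\chi(n)n^{it}$, where $Y\ge1$.

\begin{prop}\label{LV}
Suppose that $|a_n|\le1$, and let $M>0$, $T\ge1$ and $\eta>0$.

\emph{(i)} Consider a set of pairs $(\chi,t)$ with $\chi\ne\chi_0$, $|t|\le T$ and $|A(\chi,t)|\ge M$, in which the $t$ belonging to the same character are $1$-separated. Its cardinality is
$$
\ll_\eta(qTY)^\eta\big(Y^2M^{-2}+qT\min(YM^{-2},Y^4M^{-6})\big).
$$

\emph{(ii)} The number of $\chi\ne\chi_0$ with $|A(\chi,0)|\ge M$ is
$$
\ll_\eta(qY)^\eta\big(Y^2M^{-2}+(q^{4/3}Y^2+q^{1/2}Y^3)M^{-4}\big).
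$$

\emph{(iii)} For any set $S$ of $R$ non-principal characters,
$$
\sum_{\chi_1,\chi_2\in S}|A(\chi_1\bar\chi_2,0)|^2\ll_\eta(qY)^\eta\big(R^2Y+RY^2+R^{5/4}q^{1/2}Y\big).
$$
\end{prop}

Part (i) combines the mean value theorem with Huxley's theorem \cite{Hux}; see also \cite[Chapter 9]{IK}. Part (iii) is Heath-Brown's theorem \cite{HB}; see also \cite[\S2]{CGL}. Part (ii) is the case $T=1$ of \cite[Theorem 1.1]{CGL}. That theorem has a further term $qY^{12/5}M^{-4}$, which is a weighted geometric mean of our last two. It is stated for dyadic sums of length at least $q^{2/3}$. For shorter dyadic sums (ii) follows from (i), because the minimum in (i) is at most $Y^{5/2}M^{-4}$.

\begin{cor}
If $a_n\lap1$ and $S$ is a set of $R$ characters, then
\begin{align}
\sum_{\chi\in S}\ET|A(\chi,t)|^2&\lap Y^2/T+\min\big(qY,\ R^{2/3}q^{1/3}Y^{4/3}\big),\label{H1}\\
\sum_{\chi\in S}|A(\chi,0)|^2&\lap Y^2+R^{2/3}q^{1/3}Y^{4/3},\label{H2}\\
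\sum_{\chi\in S}|A(\chi,0)|^2&\lap Y^2+R^{1/2}\big(q^{2/3}Y+q^{1/4}Y^{3/2}\big).\label{H3}
\end{align}
The same bounds hold for $A(\chi^2,-2t)$ in place of $A(\chi,t)$.
\end{cor}

\begin{proof}
The principal character contributes $\lap Y^2/T+Y$ to \eqref{H1} and $\lap Y^2$ to the other sums, so we may discard it. Since $\Omega(u)\ll\sum_{i\ge0}4^{-i}\mathbf 1_{|u|\le2^i}$, it suffices in \eqref{H1} to treat the plain average over $[-T,T]$, with a loss of $(qT)^\eta$. For each character choose a maximum of $|A|$ in each unit interval, and sort these $O(RT)$ points by the dyadic size $M$ of $|A|$. Now use (i) and
$$
M^2\min(RT,\ qTY^4M^{-6})\le TR^{2/3}q^{1/3}Y^{4/3}.
$$
The proof of \eqref{H2} is the same. For \eqref{H3} use (ii) and $M^2\min(R,BM^{-4})\le(RB)^{1/2}$. The last assertion holds because $\chi\mapsto\chi^2$ is two-to-one.
\end{proof}

The coefficients being arbitrary, \eqref{H2} and \eqref{H3} hold uniformly at any fixed real $t$.

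\begin{lem}\label{Lfn}
Let $a_n=\varphi(n/Y_1)$ or $a_n=\varphi_0(n/Y_1)$, with $Y=2Y_1\ge 2$. Then, for $\chi\neq\chi_0$,
$$
\ET|A(\chi,t)|^2\lap Y(qT)^{1/3}.
$$
Moreover
$$
\sum_{\chi\ne\chi_0}\big(\ET|A(\chi,t)|^4+|A(\chi,0)|^4\big)\lap qY^2 .
$$
\end{lem}

\begin{proof}
Mellin inversion gives $A(\chi,t)\ll Y^{1/2}\int|L(\frac12+iu-it,\chi)|(1+|u|)^{-10}du$. We apply the Weyl bound $L(\frac12+it,\chi)\ll_\eta(q(1+|t|))^{1/6+\eta}$ of Petrow and Young \cite{PY}, and the fourth moment bound $\sum_{\chi\ne\chi_0}\int_{-T}^T|L(\frac12+it,\chi)|^4dt\ll_\eta(qT)^{1+\eta}$ of \cite[Theorem 10.1]{Mon}.
\end{proof}

For $Y<q$, let
$$
\Sigma(Y):=\max_{q\nmid a}\ \max_{y\le Y}\Big|\sum_{n\le y}e(a\bar n^2/q)\Big|.
$$

\begin{lem}\label{short}
One has $\Sigma(Y)\ll q^{1/2}\log q$. Moreover there is an absolute $\delta_1>0$ such that $\Sigma(Y)\ll Y(\log q)^{-\delta_1/2}$ whenever $\log Y\ge\frac12(\log q)^{1-\delta_1}$.
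\end{lem}

\begin{proof}
The first bound follows from Weil's theorem by completion. By \cite[Proposition 4]{Bou}, in the form given in \cite[Proposition 4.2]{N2}, there are absolute constants $c>0$ and $C\ge1$ such that
$$
\sum_{n\le y}e(a\bar n^2/q)\ll y\beta(\log1/\beta)^C+(\log2y)^Cy^{1-c(\beta\log y/\log q)^C}
$$
for $2\le y<q$ and $1/\log2y<\beta<1/10$. For $y\ge Y^{1/2}$ we take $\delta_1=1/(4C+2)$ and $\beta=(\log q)^{-\delta_1}$. The second term is then $\ll y\exp(-c'\sqrt{\log q})$ for some $c'>0$. For $y<Y^{1/2}$ the trivial bound suffices.
\end{proof}

\subsection{Arrays with arbitrary coefficients}

The first bound below is close to \cite[Lemma 3]{LB}.

\begin{lem}\label{array}
Let $D,H\ge1$, and let $\sigma(d,k)\ll1/H$ be supported on $d\le D$, $|k|\le2H$. Then
\begin{equation}\label{norm}
\|[\sigma]\|^2\lap D/H+D^2/q,\qquad \|[\sigma]-\Pi[\sigma]\|^2\ll D^2/q .
\end{equation}
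For every integer $s$ and every set $S$ of $R$ characters,
\begin{equation}\label{beta}
\|\Pi_SU_s\Pi[\sigma]\|^2\lap D^2/q+(R/q)^{2/3}D^{4/3}.
\end{equation}
\end{lem}

\begin{proof}
We may treat the two signs of $k$ separately. Counting the solutions of $k_1\bar d_1^2\equiv k_2\bar d_2^2$ with characters, we get
$$
\|[\sigma]\|^2\ll\frac1{qH^2}\sum_\chi\Big|\sum_{k\ge1}\varphi_0\Big(\frac k{2H}\Big)\chi(k)\Big|^2\Big|\sum_{d\ge1}\varphi_0\Big(\frac dD\Big)\chi^2(d)\Big|^2 .
$$
The two characters with $\chi^2=\chi_0$ contribute $O(D^2/q)$. The others contribute $\lap D/H$, by Cauchy--Schwarz and Lemma \ref{Lfn}. The second bound in \eqref{norm} holds because $\sum_b[\sigma](b)\ll D$. It allows us to omit $\Pi$ in \eqref{beta}. Finally,
$$
\widehat{U_s[\sigma]}(\chi)=\sum_k\bar\chi(k)\sum_{d\le D}\sigma(d,k)e(sk\bar d^2/q)\chi^2(d),
$$
and \eqref{beta} follows from Minkowski's inequality in $k$ and \eqref{H2}.
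\end{proof}

\subsection{The weight attached to a block}

For a block $\Psi$, put
$$
P(\chi,t)=\sum_{d\le D}\alpha_d\chi^2(d)d^{-2it},\qquad Q(\chi,t)=\sum_{k\ge1}\varphi(k/H_1)\bar\chi(k)k^{it},
$$
$$
p(\chi)=\ET|P(\chi,t)|^2,\qquad w(\chi)=\frac1{HK}\,\ET|Q(\chi,t)|^2 .
$$
By \eqref{mellin} we have $|\hat\Psi(\chi)|\ll H^{-1}T^{1/2}\,\ET|PQ|$, so Cauchy--Schwarz gives
\begin{equation}\label{pw}
|\hat\Psi(\chi)|^2\ll p(\chi)w(\chi).
\end{equation}
The averaging over $t$ localizes the terms of $w$ near the diagonal:
\begin{equation}\label{kernel}
w(\chi)=\sum_{\substack{k,k'\le2H\\|k-k'|\le4K}}\beta(k,k')\chi(k/k'),\qquad\beta(k,k')\ll\frac1{HK}.
\end{equation}
The terms with $k=k'$ add up to a constant $w_0\ll1/K$, independent of $\chi$.

\begin{lem}\label{moments}
Suppose that $4K<q$. For $j=2,3,4$ one has
$$
\sum_\chi(w(\chi)-w_0)^2w(\chi)^{j-2}\lap\frac q{K^jT}+T^{j-2}.
$$
\end{lem}

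\begin{proof}
The sum is $\ll q(HK)^{-j}\mathcal N$, where $\mathcal N$ counts the solutions of
$$
k_1\cdots k_j\equiv k_1'\cdots k_j'\pmod q,\qquad k_i,k_i'\le2H,\quad|k_i-k_i'|\le4K,\quad k_1\ne k_1'.
$$
Put $h=k_1'-k_1$, $u=k_2'\cdots k_j'$ and $v=k_2\cdots k_j-u$, so that $v\ll H^{j-2}K$. The congruence becomes $k_1v\equiv hu$. Since $q\nmid hu$, both sides are non-zero integers, and they are $O(Y)$ with $Y=H^{j-1}K$. There are $O(Y+Y^2/q)$ congruent pairs of such integers. By the divisor bound, each pair arises from $\lap1$ solutions. Hence $\mathcal N\lap Y+Y^2/q$, which is the required bound.
\end{proof}

The next lemma uses the hypothesis $q\nmid s$ in an essential way.

\begin{lem}\label{key}
Let $\Psi$ be a block with $4K<q$. Let $S$ and $S'$ be sets of non-principal characters, with $|S|=R$, and let $q\nmid s$. Then
$$
\|\Pi_SU_s\Pi_{S'}\Psi\|^2\lap D\Big(1+\frac Dq\Big)\Big(\frac1K+\frac{R^{1/2}}{q^{1/2}}+\frac R{Kq^{1/2}}+\frac{R^{5/8}}{Kq^{1/4}}\Big).
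$$
\end{lem}

\begin{proof}
Define the operator $W$ by
$$
(Wf)(b)=\sum_{k,k'}\beta(k,k')f(bk\overline{k'}).
$$
Then $W\chi=w(\chi)\chi$, so $W$ is positive semidefinite. By \eqref{pw} and \eqref{H1} we can write $\Pi_{S'}\Psi=W^{1/2}f$ with
$$
\|f\|^2\ll\frac1q\sum_\chi p(\chi)\lap D(1+D/q).
$$
It therefore suffices to bound the operator norm
$$
\|\Pi_SU_sW^{1/2}\|^2=\|\Pi_SU_sWU_s^*\Pi_S\|.
$$
The terms $k=k'$ contribute at most $w_0\ll1/K$. Let $W'$ be the rest of $W$. Evaluating the sum over $b$, we find
$$
\langle U_sW'U_s^*\chi_1,\chi_2\rangle=\mathcal G(\chi_1\bar\chi_2)\sum_{k\ne k'}\beta(k,k')\,\chi_1\Big(\frac k{k'-k}\Big)\bar\chi_2\Big(\frac{k'}{k'-k}\Big),
$$
where $\mathcal G(\chi)=\sum_b\chi(b)e(sb/q)$. Since $q\nmid s$, we have $|\mathcal G(\chi)|\le q^{1/2}$ for every $\chi$, including $\chi_0$.

Let $\Delta$ be the Hilbert--Schmidt norm of $\Pi_SU_sW'U_s^*\Pi_S$, and put $\mathcal R(v)=\sum_{\chi\in S}\chi(v)$. We square the last display, divide by $(q-1)^2$ and sum over $\chi_1,\chi_2\in S$. With $h_i=k_i'-k_i$, this gives
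$$
\Delta^2\ll\frac1{q(HK)^2}\sum_{k_1\ne k_1'}\ \sum_{k_2\ne k_2'}\Big|\mathcal R\Big(\frac{k_1h_2}{k_2h_1}\Big)\mathcal R\Big(\frac{k_1'h_2}{k_2'h_1}\Big)\Big|,
$$
with the ranges of \eqref{kernel}. The inequality $2|xy|\le|x|^2+|y|^2$ now yields
\begin{align*}
\Delta^2&\ll\frac1{q(HK)^2}\sum_{k_1,k_2\le2H}\ \sum_{0<|h_1|,|h_2|\le4K}\Big|\mathcal R\Big(\frac{k_1h_2}{k_2h_1}\Big)\Big|^2\\
&\ll\frac1{q(HK)^2}\sum_{\chi_1,\chi_2\in S}\Big|\sum_{k\le2H}\ \sum_{1\le h\le4K}\chi_1\bar\chi_2(kh)\Big|^2 .
\end{align*}
The inner sum has length $8HK$ and coefficients $\lap1$. By Proposition \ref{LV}(iii) and $H\ge K$,
$$
\Delta^2\lap q^{-1}\big(R+R^2K^{-2}+R^{5/4}q^{1/2}K^{-2}\big).
$$
The operator norm is at most $w_0+\Delta$, and the lemma follows.
\end{proof}

\section{Study of $F_0$}

For a set $\mathcal A$ of pairs $(d,k)$, write $\Phi_{\mathcal A}=[c\,\mathbf 1_{\mathcal A}]$. For $1\le J\le q^{1/200}$ let
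$$
\Zc_J=\{N/J<d\le NJ^2,\ |k|\le J^3\}\ \subset\ \Zc=\{d\le D_0,\ |k|\le q^{1/20}\}.
$$
Since $|c(d,k)|\le1/|k|$, we may apply \eqref{norm} to dyadic ranges of $|k|$. This gives
\begin{equation}\label{trunc}
\|F_0-\Phi_{\Zc}\|^2\lap D_0q^{-1/20}+D_0^2/q\ll Nq^{-1/25}.
\end{equation}

\begin{lem}\label{F0norm}
One has $\|F_0\|^2\ll N$ and $\|F_0-\Phi_{\Zc_J}\|^2\ll NJ^{-1/2}$. Moreover $\|F_0\|^2\sim\mathfrak cN$ as $N\to\infty$.
\end{lem}

\begin{proof}
For $\mathcal A\subset\Zc$, the quantity $\|\Phi_{\mathcal A}\|^2$ is the sum of $c(d_1,k_1)\overline{c(d_2,k_2)}$ over the pairs of elements of $\mathcal A$ with
\begin{equation}\label{cong}
k_1d_2^2\equiv k_2d_1^2\pmod q .
\end{equation}
Fix $k_1,k_2$. If $k_1/k_2=u^2/v^2$ with coprime $u,v\ge 1$, then $q\mid(ud_2-vd_1)(ud_2+vd_1)$. Both factors are less than $q$ in absolute value, so \eqref{cong} is an equality. If $k_1/k_2$ is not a rational square, the solutions lie on at most two lattices $d_1\equiv\pm\omega d_2\pmod q$. For a non-zero vector $(x_1,x_2)$ of either lattice, $k_1x_2^2-k_2x_1^2$ is a non-zero multiple of $q$, so the vector has length $\gg q^{19/40}$. There are thus $O(D_0^2q^{-19/20})$ solutions. Summing with the weight $1/|k_1k_2|$, we see that the solutions which are not equalities contribute $O(Nq^{-1/6})$.

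The equalities are given by $(d_1,k_1)=(gu,ju^2)$ and $(d_2,k_2)=(gv,jv^2)$, with $(u,v)=1$. They contribute the corresponding terms of the series
$$
\mathcal M=\sum_{j\ne0}\ \sum_{(u,v)=1}\frac1{\pi^2j^2u^2v^2}\sum_{g\ge1}\mu(gu)\mu(gv)\sin^2\Big(\frac{\pi jN^2}{g^2}\Big).
$$
The sum over $g$ is $O(N|j|^{1/2})$, even with absolute values, so $\mathcal M\ll N$. The part $g>NJ$ of that sum is $O(j^2NJ^{-3})$. Hence the terms with $\max(|j|,u,v)>J$ or $g\notin(N/J,NJ]$ contribute $O(NJ^{-1/2})$ in absolute value. In all other terms both pairs $(d_i,k_i)$ lie in $\Zc_J$. Therefore
$$
\|\Phi_{\Zc\setminus\Zc_J}\|^2\ll NJ^{-1/2},\qquad\|\Phi_\Zc\|^2=\mathcal M+O(Nq^{-1/400}).
$$
With \eqref{trunc}, this proves the two upper bounds.

As $N\to\infty$, the sum over $g$, divided by $N$, tends to
$$
\mu(uv)\,\frac6{\pi^2}\prod_{p\mid uv}\frac p{p+1}\int_0^\infty\sin^2\Big(\frac{\pi j}{t^2}\Big)dt,
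$$
and the integral equals $\frac\pi2|j|^{1/2}$. By dominated convergence,
\[
\frac{\mathcal M}N\to\frac{\zeta(3/2)}\pi\prod_p\Big(1-\frac1{p^2}\Big)\Big(1-\frac2{p(p+1)}\Big)=\mathfrak c.\qedhere
\]
\end{proof}

\begin{prop}\label{F0cor}
Uniformly for $q\nmid rs$ and $1\le J\le q^{1/200}$,
$$
\B(F_0,F_0)\ll NJ^{-1/4}+J^{11}\Sigma(NJ^2).
$$
\end{prop}

\begin{proof}
By Lemma \ref{F0norm} we may replace $F_0$ by $\Phi_{\Zc_J}$, with an error $O(NJ^{-1/4})$. We must then bound
$$
\sum_{\substack{(d_1,k_1),(d_2,k_2)\in\Zc_J\\k_1d_2^2\equiv rk_2d_1^2\ (\mathrm{mod}\ q)}}c(d_1,k_1)\overline{c(d_2,k_2)}\,e(sk_2\bar d_2^2/q).
$$
For fixed $k_1,k_2$, the solutions split among at most two lattices $d_1\equiv\pm\omega d_2\pmod q$, of determinant $q$. It suffices to show that each lattice contributes
\begin{equation}\label{lattice}
\ll|k_1k_2|^{-1}\big(N/J+J^{10}\Sigma(NJ^2)\big).
\end{equation}
Let $(u,v)$ be a shortest non-zero vector of the lattice in the maximum norm. If its norm exceeds $J^3$, the lattice has $\ll N^2J^4/q+N/J\ll N/J$ points in $(0,NJ^2]^2$, and \eqref{lattice} follows.

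Otherwise $u$ and $v$ are coprime, and $ud_2-vd_1$ is a multiple of $q$ of absolute value at most $2NJ^5<q$. So $(d_1,d_2)=(gu,gv)$, and we may suppose that $u,v>0$. The contribution is
$$
\frac{\mu(uv)}{k_1k_2}\sum_{\substack{g\in I\\(g,uv)=1}}\mu^2(g)\phi(g)e(a\bar g^2/q),\qquad a=sk_2\bar v^2,
$$
where $I\subset(0,NJ^2]$ is an interval. The function $\phi$ is bounded and has variation $O(J^5)$ on $I$, since $|k|N^2/d^2\le J^5$ on $\Zc_J$. We insert
$$
\mu^2(g)\mathbf 1_{(g,uv)=1}=\sum_{m^2\mid g}\ \sum_{n\mid(g,uv)}\mu(m)\mu(n)
$$
and note that $uv$ has $O(J)$ divisors. The terms with $m>J^4$ give $O(N/J)$. For each of the $O(J^5)$ remaining pairs $(m,n)$, the variable $g$ runs over the multiples of an integer coprime to $q$, and partial summation gives $O(J^5\Sigma(NJ^2))$. This proves \eqref{lattice}.
\end{proof}

\section{Study of $F_1$}

This section is devoted to the following estimate.

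\begin{prop}\label{F1}
There is an $\eta=\eta(\epsilon)>0$ such that, uniformly for $q\nmid rs$,
$$
|\B(F_1,F_1)|+|\B(F_0,F_1)|+|\B(F_1,F_0)|+|\langle F_0,F_1\rangle|\ll Nq^{-\eta}.
$$
If $N\le q^{2/3-\epsilon}$, then also $\|F_1\|^2\ll Nq^{-\eta}$.
\end{prop}

\subsection{Reduction to linear inequalities}

We refine the decomposition of Lemma \ref{blocks}. If $K\le q^{1/5}$, we call $\Pi\Psi$ an \emph{unsplit component}. If $K>q^{1/5}$, we sort the non-principal characters into the sets
$$
\{\chi:Kw(\chi)\le1\}\quad(i=0),\qquad\{\chi:2^{i-1}<Kw(\chi)\le2^i\}\quad(i\ge1).
$$
For each non-empty set $S$ of this list, we call $\Pi_S\Psi$ a \emph{split component}, and we put $w^*=2^i/K$.

Now $F_1$ is a sum of $O((\log q)^3)$ components, so it suffices to prove the proposition with each occurrence of $F_1$ replaced by a component. Suppose that no $\eta>0$ works. Then there is a sequence of counterexamples, with $q\to\infty$, along which one of the quantities to be bounded is at least $Nq^{-o(1)}$. All norms are at most $q^{O(1)}$, so by Cauchy--Schwarz the functions involved also have norm at least $q^{-O(1)}$. We pass to a subsequence along which each component $f$ involved is always split or always unsplit, and
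$$
N=q^{\nu+o(1)},\quad K=q^{\kappa+o(1)},\quad T=q^{\tau+o(1)},\quad D=q^{\lambda+o(1)},\quad\|f\|^2=Nq^{z+o(1)}.
$$
For a split component we also arrange that
$$
|S|=q^{\rho+o(1)},\qquad w^*=K^{-1/2}q^{y+o(1)},\qquad\text{and we put}\quad\theta:=\rho+2z.
$$
Here $\nu<3/4$, $\kappa\ge1/50$, $\tau\ge0$ and $\lambda=\nu+\kappa/2$.

By \eqref{norm}, every component satisfies
\begin{equation}\label{gamma}
z\le\max(-\kappa/2,\ \kappa+\nu-1).
\end{equation}
For a split component, Lemma \ref{Lfn} gives $|S|(Kw^*)^2\lap q$ and $Kw^*\lap(qT)^{1/3}$ (both are trivial if $i=0$). That is,
\begin{equation}\label{fourth}
\rho+2y\le1-\kappa,\qquad y+\kappa/2\le(1+\tau)/3.
\end{equation}
By \eqref{pw}, we also have
\begin{equation}\label{fnorm}
\|f\|^2\ll\frac{w^*}q\sum_{\chi\in S}p(\chi).
\end{equation}
Since $w^*D=Nq^{y+o(1)}$, \eqref{H1} shows that either $z\le y+\lambda-1-\tau$, or
\begin{equation}\label{II}
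z\le y+\min\Big(0,\ \frac{2\rho+\lambda-2}3\Big).
\end{equation}
In the first case \eqref{fourth} gives
\begin{equation}\label{I}
\theta\le2\nu-1<\tfrac12,\qquad z\le\nu-\tfrac23<\tfrac1{12}.
\end{equation}
In both cases
\begin{equation}\label{theta}
\theta\le\max(1-\kappa,\ 2\nu-1).
\end{equation}

\subsection{Components of large norm}

\begin{lem}\label{heavy}
A component with $z\ge0$ is split, and it satisfies the following.

\emph{(a)} $\kappa>\frac14+z$ and $z<\frac1{12}$.

\emph{(b)} $\rho+\frac{12}5z\le\frac35$ and $\rho+\frac72z\le\frac58$.

\emph{(c)} If $\theta\ge\frac12$, then $\kappa+\theta<1$.

\emph{(d)} $\nu\ge\frac23$.
\end{lem}

\begin{proof}
By \eqref{gamma}, $\kappa\ge1-\nu+z>\frac14+z$, so the component is split. If \eqref{I} holds, all the assertions follow at once. We therefore assume \eqref{II}, so that $0\le z\le y$.

\emph{Proof of} (a). Eliminating $\rho$ between \eqref{fourth} and \eqref{II}, we get
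\begin{equation}\label{ybound}
3z+y\le\nu-\tfrac32\kappa .
\end{equation}
Hence $\frac{11}2z\le\frac52\nu-\frac32<\frac38$, and $z<\frac3{44}<\frac1{12}$.

\emph{Proof of} (d). We estimate \eqref{fnorm} by applying \eqref{H3} for each $t$. Together with \eqref{ybound} and \eqref{fourth}, this gives
$$
z\le y+\max\Big(\lambda-1,\ \frac\rho2-\frac13,\ \frac{\rho+\lambda}2-\frac34\Big)\le\max\Big(2\nu-1-\kappa,\ \frac16-\frac\kappa2,\ \frac{2\nu-1-\kappa}4\Big).
$$
If $\nu<\frac23$, then $\kappa>\frac13$ and the right-hand side is negative, which is impossible.

If $\theta\le\frac12$, then (b) follows from (a). So for the rest of the proof we may assume that $\theta\ge\frac12$. Then $\kappa\le\frac12$ by \eqref{fourth}. Equality would force $z=y$, $\rho\le\frac12$ and $\lambda<1$, contradicting \eqref{II}. Thus $\frac14<\kappa<\frac12$. As $Kw^*\ge q^{1/8}$, we have $w(\chi)-w_0\asymp w(\chi)\asymp w^*$ on $S$, and Lemma \ref{moments} yields
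\begin{equation}\label{Mj}
\rho+jy\le\max\Big(1-\frac{j\kappa}2-\tau,\ \frac{j\kappa}2+(j-2)\tau\Big)\qquad(j=2,3,4).
\end{equation}
The left-hand side is at least $\frac12$, whereas $\kappa<\frac12$ and $1-2\kappa-\tau<\frac12$. So the cases $j=2$ and $j=4$ read
\begin{align}
\rho+2y&\le1-\kappa-\tau,\label{M2}\\
\rho+4y&\le2\kappa+2\tau.\label{M4}
\end{align}
We shall also use the inequality
\begin{equation}\label{Qsq}
|S|\,w^{*2}\ll(HK)^{-2}\sum_{\chi\in S}\ET|Q(\chi,t)^2|^2,
\end{equation}
in which $Q^2$ has length at most $4H^2$ and coefficients $\lap1$.

\emph{Proof of} (b). We may assume that $\theta>\frac12$. Consider \eqref{Mj} with $j=3$. If $\rho+3y\le1-\frac32\kappa-\tau$, we add twice this inequality to \eqref{M4} and obtain $3\rho+10y\le2-\kappa<\frac74-z$. Then $\rho+\frac{11}3z<\frac7{12}$, which implies both claims. Otherwise
\begin{equation}\label{M3}
\rho+3y\le\tfrac32\kappa+\tau .
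\end{equation}
Three times \eqref{M2} plus twice \eqref{M3} gives $5\rho+12y\le3$, which proves the first claim.

For the second claim, we apply \eqref{H1} to \eqref{Qsq}. This shows that either $\rho+2y\le\kappa+\tau$, or
\begin{equation}\label{M6}
\rho+6y\le1-\kappa+2\tau .
\end{equation}
The first alternative, added to \eqref{M2}, would give $\theta\le\frac12$. So \eqref{M6} holds. Seven times \eqref{M2}, plus five times \eqref{M3}, plus \eqref{M6}, gives
$$
13\rho+35y\le8-\kappa/2 .
$$
Since $\nu<\frac34$, \eqref{II} implies $z\le y+\min(0,\frac23x)\le y+\frac3{35}x$, where $x=\rho+\frac\kappa4-\frac58$. Therefore
$$
10\rho+35z\le13\rho+35y+\frac{3\kappa}4-\frac{15}8\le\frac{49}8+\frac\kappa4<\frac{50}8,
$$
which is the second claim.

\emph{Proof of} (c). If $\kappa+\theta\ge1$, then \eqref{M2} forces $\tau=0$ and $\rho+2y=1-\kappa$. Applying \eqref{H3} to \eqref{Qsq} for each $t$, we find
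$$
1-2\kappa=\rho+2y-\kappa\le\max\Big(0,\ \frac\rho2+\frac23-2\kappa,\ \frac\rho2+\frac14-\kappa\Big).
$$
The left-hand side is positive. It exceeds the second entry because $\rho\le\frac35$ by (b). The third entry is at most $\frac34(1-2\kappa)$ because $\rho\le1-\kappa$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{F1}}

A sequence of counterexamples to the last assertion would give a component with $z\ge0$ and $\nu<\frac23$, contrary to Lemma \ref{heavy}(d).

For the first assertion, let $f_1$ and $f_2$ be the two functions in our sequence of counterexamples, and index their exponents accordingly. If one of them is $F_0$, we call it $f_2$ and put $\kappa_2=\frac1{50}$; then $z_2\le0$ by Lemma \ref{F0norm}. Otherwise we order them so that $z_1\ge z_2$. Cauchy--Schwarz gives
\begin{equation}\label{zz}
z_1+z_2\ge0.
\end{equation}
Hence $z_1\ge0$, and Lemma \ref{heavy} applies to $f_1$. We reach a contradiction in each of the following cases.

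\emph{Case 1: $f_2=F_0$, or $\kappa_2\le2z_1$.} If $f_2\neq F_0$, then $\kappa_2<\frac16$ and $f_2$ is unsplit. So \eqref{beta} applies to $f_2$, after a dyadic decomposition in $k$ if $f_2=F_0$. Since it allows $s=0$, it also covers $\langle F_0,f_1\rangle$. With \eqref{basic} it gives
$$
0\le z_1+\max\Big(\kappa_2+\nu-1,\ \frac{2\rho_1+2\kappa_2+\nu-2}3\Big)<\max\Big(z_1+\kappa_2-\frac14,\ z_1+\frac23(\rho_1+\kappa_2)-\frac5{12}\Big).
$$
The first entry on the right is negative, by (a). If $\kappa_2\le2z_1$, the second is at most $\frac23(\rho_1+\frac72z_1)-\frac5{12}\le0$, by (b). If $\kappa_2=\frac1{50}$, it is at most $\frac25+\frac1{75}-\frac5{12}<0$, again by (b).

From now on $f_2$ is a component and $\kappa_2>2z_1$.

\emph{Case 2: $\kappa_2\le\frac14-z_1$.} Then \eqref{gamma} gives $z_2<-z_1$, contrary to \eqref{zz}.

For the other cases we record the consequence of \eqref{basic} and Lemma \ref{key}. Let $\{i,j\}=\{1,2\}$. If $f_i$ is split, $\kappa_j<1$ and $\lambda_j\le1$, then
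\begin{equation}\label{alpha}
0\le\max\Big(z_i-\frac{\kappa_j}2,\ \ \frac{\kappa_j+\theta_i-1}2,\ \ \rho_i+z_i-\frac12-\frac{\kappa_j}2,\ \ \frac58\rho_i+z_i-\frac14-\frac{\kappa_j}2\Big).
\end{equation}

\emph{Case 3: $\kappa_2>\frac14-z_1$, $\kappa_2+\theta_1<1$ and $\lambda_2\le1$.} We use \eqref{alpha} with $(i,j)=(1,2)$. The first two entries are negative by hypothesis. The last two are strictly less than
$$
\rho_1+\tfrac32z_1-\tfrac58\qquad\text{and}\qquad\tfrac58\big(\rho_1+\tfrac{12}5z_1-\tfrac35\big)
$$
respectively, so they are negative by (b).

\emph{Case 4: $\kappa_2+\theta_1\ge1$ or $\lambda_2>1$.} Since $\theta_1\le\frac35$ and $\nu<\frac34$, we have $\kappa_2\ge\frac25$, so $f_2$ is split. The condition $\lambda_2>1$ means that $1-\kappa_2<2\nu-1$. Hence \eqref{theta} gives
\begin{equation}\label{th2}
\theta_2\le\max(\theta_1,\ 2\nu-1).
\end{equation}

Suppose first that $\theta_1<\frac12$, so that $\theta_2<\frac12$ too. For $q\nmid s'$, the matrix of $U_{s'}$ in the orthonormal basis of characters has entries $O(q^{-1/2})$, by the bound for Gauss sums. Thus
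$$
\|\Pi_{S_1}U_{s'}\Pi_{S_2}\|^2\ll\min\big(1,\ |S_1||S_2|/q\big)\le\big(|S_1||S_2|/q\big)^{1/2}.
$$
Now \eqref{basic} gives $0\le z_1+z_2+\frac12(\rho_1+\rho_2-1)=\frac12(\theta_1+\theta_2-1)$, which is false.

Suppose finally that $\theta_1\ge\frac12$. Then $\theta_2\le\theta_1$ by \eqref{th2}, and $\kappa_1+\theta_1<1$ by (c). In particular $\kappa_1<\frac12$ and $\lambda_1<1$, so we may use \eqref{alpha} with $(i,j)=(2,1)$. The second entry is negative. So is the first, because $z_2\le z_1<\frac1{12}$ and $\kappa_1>\frac14$. By \eqref{zz} and (b),
$$
\rho_2+z_2=\theta_2-z_2\le\rho_1+3z_1\le\tfrac58,\qquad
\tfrac58\rho_2+z_2=\tfrac58\theta_2-\tfrac14z_2\le\tfrac58\rho_1+\tfrac32z_1\le\tfrac38 .
$$
As $\kappa_1>\frac14$, the last two entries are negative as well. This contradiction completes the proof. \qed

\section{Proof of the main results}

By Lemma \ref{fourier} and Proposition \ref{F1}, there is an $\eta=\eta(\epsilon)>0$ such that
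\begin{align}
C[\gamma_{r,s}](X,q)&=q\B(F_0,F_0)+O(Nq^{1-\eta}),\label{Cfinal}\\
V(X,q)&=q\|F_0\|^2+q\|F_1\|^2+O(Nq^{1-\eta}).\label{Vfinal}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\delta_1/112$, with $\delta_1$ as in Lemma \ref{short}. In the range \eqref{range} we have $\log N\ge\frac12(\log q)^{1-\delta_1}$. With $J=(\log q)^{\delta_1/28}$, Lemma \ref{short} gives $\Sigma(NJ^2)\ll NJ^{-12}$. By Proposition \ref{F0cor},
$$
\B(F_0,F_0)\ll NJ^{-1/4}=N(\log q)^{-\delta}.
$$
If also $q\le X^{1/2-\epsilon}$, then $\epsilon\le\frac1{20}$ and $N\gg q^{1/2+2\epsilon}$. We take $J=q^{\epsilon/20}$ and use $\Sigma(NJ^2)\ll q^{1/2}\log q$, which gives $\B(F_0,F_0)\ll Nq^{-\epsilon/80}$. In both cases we conclude by \eqref{Cfinal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvar}]
The lower bound follows from \eqref{Vfinal} and Lemma \ref{F0norm}. If $q\ge X^{3/7+\epsilon}$, the term $q\|F_1\|^2$ is negligible by Proposition \ref{F1}, and we obtain \eqref{var}.
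\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
By \eqref{Cfinal} and \eqref{trunc}, uniformly for $q\nmid s$,
\begin{equation}\label{pos}
q^{-1}C[\gamma_{1,s}](X,q)=\sum_b|\Phi_\Zc(b)|^2e(sb/q)+o(N).
\end{equation}
Let $s_0=\prod_{p\le(\log q)/5}p^2$, so that $s_0\le q^{1/2}$. Let $\mathcal D$ be the set of $n\in(2N,4N]$ with $n^2\mid s_0$. These are the squarefree numbers in that interval with no prime factor above $(\log q)/5$. Since $1\le N\ll(\log q)^{A/2}$, Dickman's theorem and sieving by squares give $|\mathcal D|\gg_AN$. (For bounded $N$, Bertrand's postulate suffices.)

For $n\in\mathcal D$ and $(d,k)\in\Zc$, the congruence $kn^2\equiv d^2\pmod q$ is an equality, so $(d,k)=(nu,u^2)$. Consequently
$$
|\Phi_\Zc(\bar n^2)|\ge\frac{|e(N^2/n^2)-1|}{2\pi}\Big(1-\sum_{u\ge2}\frac1{u^2}\Big)\gg1,
$$
and the classes $\bar n^2$ are distinct.

Let $M=\lfloor q^{1/4}\rfloor$. The Fej\'er kernel $\sum_{|m|<M}(1-|m|/M)e(ms_0b/q)$ is non-negative for every $b$. It is $\gg M$ for $b=\bar n^2$ with $n\in\mathcal D$, because $s_0b$ is then congruent to the integer $s_0/n^2\le q^{1/2}$. Hence
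$$
\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)\sum_b|\Phi_\Zc(b)|^2e(ms_0b/q)\gg_AMN .
$$
The term $m=0$ is $O(N)$. So for some $m\neq0$ the inner sum has real part $\gg_AN$, and we take $s=ms_0$ in \eqref{pos}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{A remark on solutions of the Pell equation}, Int. Math. Res. Not. (2015), 2841--2855.

\bibitem{CGL} B. Chen, V. Gupta and Y. C. Li, \emph{Large value estimates for Dirichlet polynomials with characters and zero density of Dirichlet $L$-functions}, arXiv:2507.08296.

\bibitem{GMRR} O. Gorodetsky, K. Matom\"aki, M. Radziwi\l\l\ and B. Rodgers, \emph{On the variance of squarefree integers in short intervals and arithmetic progressions}, Geom. Funct. Anal. \textbf{31} (2021), 111--149.

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{HB} D. R. Heath-Brown, \emph{A large values estimate for Dirichlet polynomials}, J. London Math. Soc. (2) \textbf{20} (1979), 8--18.

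\bibitem{Hux} M. N. Huxley, \emph{Large values of Dirichlet polynomials}, Acta Arith. \textbf{24} (1973), 329--346; \emph{III}, ibid. \textbf{26} (1975), 435--444.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{LB} P. Le Boudec, \emph{On the distribution of squarefree integers in arithmetic progressions}, Math. Z. \textbf{290} (2018), 421--429; arXiv:1411.2360.

\bibitem{Mon} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{N1} R. M. Nunes, \emph{Squarefree numbers in arithmetic progressions}, J. Number Theory \textbf{153} (2015), 1--36.

\bibitem{N2} R. M. Nunes, \emph{On Bourgain's bound for short exponential sums and squarefree numbers}, Acta Arith. \textbf{172} (2016), 99--116; arXiv:1407.2947.

\bibitem{PY} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. (2) \textbf{192} (2020), 437--486.

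\end{thebibliography}

\end{document}
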